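\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}
\newcommand{\df}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PO}{\mathsf{P}}
\newcommand{\cP}{\overline{\mathsf{P}}}
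\newcommand{\cD}{\overline{\mathsf{D}}}
\newcommand{\Conv}{\mathsf{Conv_a}}
\newcommand{\CS}{\mathsf{CS_a}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Aa}{A_a}
\DeclareMathOperator{\Cc}{C}
\DeclareMathOperator{\St}{S}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}

\title{Kadison duality for metrically complete dimension groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbadini, Marra, and Spada proved that metrically complete unital lattice-ordered groups are dual to certain compact Hausdorff spaces whose points have denominators. We remove the lattice hypothesis and retain only the Riesz interpolation property. The dual objects are Choquet simplices with a denominator attached to each extreme point, subject to two conditions for each $n\geq1$: the extreme points of denominator $n$ form a totally disconnected set, and each of their limits splits into extreme points whose denominators add up to $n$. In particular, this determines which data occur in the Goodearl-Handelman representation of norm-complete dimension groups. The key step is an arithmetic form of Edwards' Separation Theorem, proved from these two conditions alone. The duality for lattice-ordered groups is the case of Bauer simplices. We also prove that the natural further extension is false: once interpolation is dropped, no set of dualising objects suffices, however large.
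\end{abstract}

\section{Introduction}\label{s:intro}

Two classical theorems recover a compact space from an ordered vector space of functions on it. Yosida's \cite{Yosida} pairs compact Hausdorff spaces $X$ with the norm-complete unital vector lattices $\Cc(X)$. Kadison's \cite{Kadison} pairs compact convex sets $K$ with the norm-complete Archimedean order unit spaces $\A(K)$ of continuous affine functions. Between the two lie the Choquet simplices, which are those $K$ for which $\A(K)$ has the \emph{Riesz interpolation property}: whenever $f_1,f_2\leq g_1,g_2$, there is $h$ with $f_1,f_2\leq h\leq g_1,g_2$.

Abbadini, Marra, and Spada \cite{AMS} freed Yosida's theorem from scalar multiplication. A closed subgroup of $\R$ containing $1$ is one of
\[
R_0\df\R,\qquad R_n\df\tfrac1n\Z\quad(n\geq1),
\]
so the values that a complete group of functions takes at a point are encoded by a natural number, the \emph{denominator} of the point. The main theorem of \cite{AMS} is a duality between metrically complete unital lattice-ordered groups ($\ell$-groups) and compact spaces with denominators that satisfy an arithmetic separation axiom, called \emph{normal a-spaces}. The same authors have since axiomatised these $\ell$-groups by equations \cite{AMS2}. Both papers rest on the lattice operations. Yet the groups that motivate the theory, namely the dimension groups that classify approximately finite-dimensional (AF) $\mathrm{C}^*$-algebras \cite{Elliott,EHS}, are seldom lattices. In this paper we do without the lattice operations.

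By a \emph{unital group} we mean a partially ordered Abelian group $G$ with a distinguished order unit $1$. It is \emph{Archimedean} if $mg\leq h$ for all $m\geq1$ implies $g\leq0$. It is \emph{metrically complete} if it is Archimedean and complete for the norm
\[
\norm{g}\df\inf\left\{\tfrac{k}{m}\mid k\geq 0,\ m\geq1,\ -k\leq mg\leq k\right\},
\]
where $k$ abbreviates $k\cdot1$. It is a \emph{dimension group} if it has the interpolation property and is unperforated, i.e., $mg\geq0$ for some $m\geq1$ implies $g\geq0$. The last condition is automatic for Archimedean unital groups. A \emph{state} of $G$ is a positive homomorphism $G\to\R$ that preserves $1$. The states form a compact convex set $\St(G)$. We write $\partial K$ for the set of extreme points of a convex set $K$. The following representation theorem has been known since 1980.

\begin{theorem}[{Goodearl and Handelman \cite{GH}; see \cite[Theorem 15.7]{Goodbook}}]\label{t:GH}
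Let $G$ be a metrically complete dimension group. Then $K\df\St(G)$ is a Choquet simplex, and evaluation is an isomorphism of $G$ onto
\[
\{f\in\A(K)\mid f(x)\in R_{\zeta(x)}\text{ for all }x\in\partial K\},
\]
where $\zeta\colon\partial K\to\N$ is defined by $\overline{x[G]}=R_{\zeta(x)}$.
\end{theorem}

To turn this into a duality one must know \emph{which pairs $(K,\zeta)$ occur}. For Bauer simplices, those with closed extreme boundary, the answer is given in \cite{AMS}. We are not aware of an earlier answer in general.

An example shows what is new in the general case. Let $G$ consist of the integer sequences $(n_a,n_b;n_1,n_2,\dots)$ with $n_k=n_a+n_b$ for all large $k$, ordered coordinatewise, with unit $(1,1;2,2,\dots)$. This is a metrically complete dimension group, and not a lattice. Its extreme states are the normalised coordinates $a,b,e_1,e_2,\dots$, with denominators $1,1,2,2,\dots$, and $e_k\to\frac12(a+b)$. Now keep the simplex, but give each $e_k$ the denominator $3$. The extreme boundary is discrete, so no separation axiom on it can detect a problem. However, a continuous affine function that respects the new denominators has $f(a)+f(b)\in\Z\cap\frac23\Z=2\Z$. This congruence between two distinct extreme points is incompatible with interpolation. The reason is familiar from representation theory: a limit of $n$-dimensional irreducible representations may be reducible, but the dimensions of its constituents must add up to $n$.

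We therefore call $(K,\zeta)$ an \emph{arithmetic simplex} if $K$ is a Choquet simplex and, for each $n\geq1$, the set $\zeta^{-1}(n)\seq\partial K$ is totally disconnected and every point of its closure in $K$ has the form
\[
\frac{\zeta(x_1)x_1+\dots+\zeta(x_r)x_r}{n},\qquad x_i\in\partial K,\quad\zeta(x_i)>0,\quad\zeta(x_1)+\dots+\zeta(x_r)=n.
\]
Our main result, Theorem \ref{t:MAIN}, is that \emph{metrically complete dimension groups, with positive unit-preserving homomorphisms, are dually equivalent to arithmetic simplices, with continuous affine maps that decrease denominators}. It contains the main theorem of \cite{AMS} (Corollary \ref{c:AMS}), and it enlarges both the class of objects and the class of morphisms covered there. It also shows that the separation axiom of \cite{AMS} just says that the space is Hausdorff and that the points of each given positive denominator form a totally disconnected set. As an application we determine the possible trace simplices of unital AF algebras together with the types of their extreme traces (Corollary \ref{c:AF}).

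The part played in \cite{AMS} by an arithmetic Urysohn Lemma is played here by an arithmetic version of Edwards' Separation Theorem (Theorem \ref{t:Edwards}). For the state space of a group \emph{already known} to be a metrically complete dimension group, the insertion statement in that theorem is due to Wehrung \cite{Wehrung}, who thereby solved Problem 13 of \cite{Goodbook}. His argument uses interpolation in the group. For us interpolation is the conclusion sought, and the proof has to start from the geometry.

\smallskip
Kadison's theorem does not need interpolation, so one would like a duality for \emph{all} metrically complete unital groups. Denominators are not enough for this, as a subgroup of $\R^2$ already shows (Example \ref{e:plane}). One might hope to repair the defect by recording morphisms into further test objects besides the $R_n$. We prove that this is impossible. For every cardinal $\kappa$ there is a proper closed subgroup of some $\Cc(X)$ that has the same morphisms as $\Cc(X)$ into every metrically complete unital group of cardinality at most $\kappa$ (Theorem \ref{t:nogo}). Its state space is even a Bauer simplex.

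\bigskip
The paper is organised as follows. Section \ref{s:convex} sets up a dual adjunction between unital groups and compact convex sets with denominators; its routine proof is in Appendix \ref{s:appendix}. Section \ref{s:fixed} characterises all the convex sets fixed by this adjunction, simplices or not. In Section \ref{s:simplices} we show that state spaces of groups with interpolation are arithmetic simplices. The converse is the core of the paper, and occupies Sections \ref{s:rounding} and \ref{s:Edwards}. Section \ref{s:groups} deals with the algebraic side, and ends with the main theorem and its corollaries. Section \ref{s:beyond} contains the negative result. Our use of denominators, and the plan of obtaining the duality from the fixed objects of an adjunction, are taken from \cite{AMS}. The proofs assume neither the main theorem of \cite{AMS} nor Theorem \ref{t:GH}.

\section{Arithmetic convex sets}\label{s:convex}

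We order $\N=\{0,1,2,\dots\}$ by divisibility, so that $0$ is the top element. For $p=(p_i)_{i\in I}\in\R^I$, let $\den p$ be the least $n\in\N$, in this order, such that every $p_i$ lies in $R_n$. Thus $\den p$ divides $n$ if and only if $p\in R_n^I$.

Compact convex sets are subsets of Hausdorff locally convex spaces. We identify such a set $K$ with the set of states of $\A(K)$, inside the dual $\A(K)^*$ with its weak$^*$ topology. Every element of $\A(K)^*$ is then of the form $\alpha s-\beta t$ with $\alpha,\beta\geq0$ and $s,t\in K$. The empty set counts as a simplex. It corresponds to the trivial group, and we disregard this case in proofs.

\begin{definition}
An \emph{a-convex set} is a compact convex set $K$ with a function $\zeta\colon K\to\N$ such that $\{s\in K\mid\zeta(s)\text{ divides }n\}$ is closed for each $n\geq1$. A map $\phi\colon(K,\zeta)\to(K',\zeta')$ \emph{decreases denominators} if $\zeta'(\phi(s))$ divides $\zeta(s)$ for each $s\in K$. The a-convex sets and the continuous affine maps that decrease denominators form a category $\Conv$.
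\end{definition}

The condition on $\zeta$ says that $(K,\zeta)$ is an a-space in the sense of \cite{AMS}. Let $\PO$ be the category of unital groups and positive unit-preserving homomorphisms. For an a-convex set $(K,\zeta)$ put
\[
\Aa(K)\df\{f\in\A(K)\mid f(s)\in R_{\zeta(s)}\text{ for all }s\in K\},
\]
with the pointwise order and the constant $1$ as unit. This is a closed subgroup of $\A(K)$, and its norm is the supremum norm. Hence it is metrically complete. For a unital group $G$, the state space $\St(G)\seq\R^G$ carries the function $\den$, and $\overline{s[G]}=R_{\den s}$ for each state $s$. Both $\Aa$ and $\St$ act on morphisms by composition.

\begin{proposition}\label{p:adj}
The contravariant functors $\St\colon\PO\to\Conv$ and $\Aa\colon\Conv\to\PO$ are adjoint. The units are the evaluation maps $\eta_K\colon K\to\St(\Aa(K))$ and $\eps_G\colon G\to\Aa(\St(G))$.
\end{proposition}

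We write $\hat g$ for $\eps_G(g)$. An object is \emph{fixed} if its unit is an isomorphism. We shall use the following standard results.

\begin{enumerate}[label=F\arabic*., ref=F\arabic*]
\item\label{F:arch} If $G$ is Archimedean, then $\eps_G$ is an isometric order-embedding \cite[Theorem 4.14 and Chapter 7]{Goodbook}.
\item\label{F:interp} If $G$ has interpolation, then $\St(G)$ is a Choquet simplex, $G$ has the Riesz decomposition property, and the quotient of $G$ by a directed convex subgroup has interpolation \cite[Theorem 10.17 and Chapter 2]{Goodbook}.
\item\label{F:EHS} Every unital dimension group is the colimit in $\PO$ of a directed system of groups $\Z^r$, ordered coordinatewise and equipped with order units \cite{EHS}, \cite[Chapter 3]{Goodbook}.
\item\label{F:face} In a Choquet simplex, any finitely many distinct extreme points are affinely independent, and their convex hull is a face \cite[Chapter 10]{Goodbook}.
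\item\label{F:Edwards} (Edwards' Separation Theorem \cite{Edwards}, \cite[Theorem II.3.10]{Alfsen}.) Let $K$ be a Choquet simplex, let $p\colon K\to[-\infty,+\infty)$ be convex and upper semicontinuous, and let $q\colon K\to(-\infty,+\infty]$ be concave and lower semicontinuous. If $p\leq q$, there is $h\in\A(K)$ with $p\leq h\leq q$.
\end{enumerate}

\section{The a-convex sets fixed by the adjunction}\label{s:fixed}

No simplex is assumed in this section. The first lemma is well known.

\begin{lemma}\label{l:states}
Let $K$ be a compact convex set, and let $G$ be a subgroup of $\A(K)$ containing $1$, with the pointwise order. Then the evaluation map $K\to\St(G)$ is onto. Moreover, the following are equivalent: this map is a homeomorphism; $G$ separates the points of $K$; no nonzero element of $\A(K)^*$ vanishes on $G$; the rational span $\Q G$ is dense in $\A(K)$.
\end{lemma}

\begin{proof}
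Suppose the state $s$ is not in the image of $K$, which is compact and convex in $\R^G$. By the Hahn-Banach Theorem there are $g_1,\dots,g_r\in G$ and real numbers $c_1,\dots,c_r,c$ with $\sum c_is(g_i)<c<\min_K\sum c_ig_i$. We may take these numbers to be rational, and then to be integers. Now $g\df\sum c_ig_i-c$ is a positive element of $G$ with $s(g)<0$, which is absurd.

The first two conditions are equivalent by compactness. A functional that vanishes at $1$ is a multiple of $s-t$ for some $s,t\in K$, so the second and the third are equivalent. The last two are equivalent by the Hahn-Banach Theorem.
\end{proof}

\begin{theorem}\label{t:fixed-general}
Let $(K,\zeta)$ be an a-convex set, and let $\Gamma$ be the weak$^*$-closed subgroup of $\A(K)^*$ generated by $\{\zeta(s)s\mid s\in K\}$. The following are equivalent.
\begin{enumerate}
\item $(K,\zeta)$ is fixed.
\item $(K,\zeta)$ is isomorphic to $(K',\den)$ for a compact convex subset $K'$ of some $\R^I$.
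\item $\Gamma$ contains no nonzero linear subspace, and $\zeta(s)$ divides $n$ whenever $s\in K$, $n\geq1$, and $ns\in\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:states}, condition 1 holds if and only if (a) $\Aa(K)$ separates points, and (b) $\zeta(s)$ divides $\den\eta_K(s)$ for all $s$. Clearly 1 implies 2. If 2 holds, the coordinate functions witness (a) and (b).

By definition, $\Aa(K)$ is the set of $f\in\A(K)$ such that $\mu(f)\in\Z$ for all $\mu\in\Gamma$. We claim that
\begin{equation}\label{eq:bipolar}
\Gamma=\{\mu\in\A(K)^*\mid\mu(f)\in\Z\text{ for all }f\in\Aa(K)\}.
\end{equation}
Indeed, let $\mu\notin\Gamma$. There are $f_1,\dots,f_r\in\A(K)$ such that $(\mu(f_i))_i$ lies outside the closure of the corresponding image of $\Gamma$ in $\R^r$. A point outside a closed subgroup of $\R^r$ is sent outside $\Z$ by some linear form that is integral on the subgroup. So some linear combination $f$ of the $f_i$ belongs to $\Aa(K)$ and has $\mu(f)\notin\Z$. This proves \eqref{eq:bipolar}.

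By \eqref{eq:bipolar}, $\R\mu\seq\Gamma$ if and only if $\mu$ vanishes on $\Aa(K)$. Hence the first half of 3 is equivalent to (a), by Lemma \ref{l:states}. Also, $ns\in\Gamma$ if and only if $\den\eta_K(s)$ divides $n$. Hence the second half is equivalent to (b).
\end{proof}

Condition 3 involves a weak$^*$ closure and is hard to check. For the duals of dimension groups we shall replace it by conditions on the extreme points.

\section{Arithmetic simplices}\label{s:simplices}

Let $K$ be a Choquet simplex and let $\zeta\colon\partial K\to\N$ be any function. For $n\geq1$ put
\begin{align*}
E_n&\df\{x\in\partial K\mid\zeta(x)=n\},\\
K_n&\df\left\{\frac1n\sum_{i=1}^r\zeta(x_i)x_i\;\middle|\;x_i\in\partial K,\ \zeta(x_i)>0,\ \sum_{i=1}^r\zeta(x_i)=n\right\},
\end{align*}
where the $x_i$ need not be distinct. Note that $E_n\seq K_n$, and that
\begin{equation}\label{eq:sum}
\tfrac{n_1}{n}K_{n_1}+\dots+\tfrac{n_r}{n}K_{n_r}\seq K_n\qquad\text{whenever }n_1+\dots+n_r=n.
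\end{equation}

\begin{definition}\label{d:simplex}
The pair $(K,\zeta)$ is an \emph{arithmetic simplex} if the following hold for every $n\geq1$.
\begin{enumerate}[label=S\arabic*., ref=S\arabic*]
\item\label{S1} The closure of $E_n$ in $K$ is contained in $K_n$.
\item\label{S2} $E_n$ is totally disconnected, i.e., its connected subsets have at most one point.
\end{enumerate}
\end{definition}

There is a \emph{canonical extension} of $\zeta$ to $K$. Suppose $s=\sum\lambda_ix_i$ is a finite convex combination of distinct extreme points, with all $\lambda_i>0$ and all $\zeta(x_i)>0$. Such an expression is unique by \ref{F:face}, and we set
\[
\zeta(s)\df\lcm_i\,\den\frac{\lambda_i}{\zeta(x_i)}.
\]
At all other points we set $\zeta(s)\df0$. This agrees with the given values on $\partial K$.

\begin{lemma}\label{l:Kn}
For each $n\geq1$ we have $K_n=\{s\in K\mid\zeta(s)\text{ divides }n\}$. Condition \ref{S1} holds for all $n$ if and only if every $K_n$ is closed.
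\end{lemma}

\begin{proof}
A point $s=\sum\lambda_ix_i$ as above lies in $K_n$ exactly when all the numbers $n\lambda_i/\zeta(x_i)$ are integers, and no other point lies in $K_n$. This gives the first assertion. If $K_n$ is closed, it contains $\overline{E_n}$. Conversely, \ref{S1} and \eqref{eq:sum} show that $K_n$ is the union of the finitely many compact sets $\frac{n_1}{n}\overline{E_{n_1}}+\dots+\frac{n_r}{n}\overline{E_{n_r}}$, where $n_j\geq1$ and $\sum n_j=n$.
\end{proof}

Through the canonical extension, the arithmetic simplices thus form a full subcategory $\CS$ of $\Conv$.

\begin{remark}\label{r:boundary}
Denominators need only be checked at extreme points. By \eqref{eq:sum} and Lemma \ref{l:Kn}, an affine map between arithmetic simplices decreases denominators as soon as it does so on the extreme boundary. Likewise,
\[
\Aa(K)=\{f\in\A(K)\mid f(x)\in R_{\zeta(x)}\text{ for all }x\in\partial K\}.
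\]
\end{remark}

\begin{example}
Take the simplex of the Introduction, in which $e_k\to\frac12(a+b)$. Put $\zeta(a)=\zeta(b)=1$ and $\zeta(e_k)=n\geq1$ for all $k$. Condition \ref{S2} always holds. The point $\frac12(a+b)$ has denominator $2$, so \ref{S1} holds if and only if $n$ is even. On the other hand, the simplex of probability measures on $[0,1]$, with $\zeta=1$ on its extreme boundary, satisfies \ref{S1} but not \ref{S2}.
\end{example}

We now show that the two conditions are necessary. The decomposition of discrete states used in the proof is essentially that of \cite[Chapter 6]{Goodbook}. We give the argument because we need the exact multiplicities.

\begin{theorem}\label{t:necessary}
Let $G$ be a unital group with interpolation. Then $\St(G)$, with the restriction of $\den$ to its extreme points, is an arithmetic simplex, and the canonical extension of this restriction is $\den$.
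\end{theorem}

\begin{proof}
By \ref{F:interp}, $K\df\St(G)$ is a Choquet simplex. Define $E_n$ and $K_n$ from the restriction of $\den$. It is enough to prove that
\begin{equation}\label{eq:discrete}
K_n=K\cap R_n^G\qquad(n\geq1).
\end{equation}
Indeed, the right-hand side is closed and totally disconnected, which gives \ref{S1} and \ref{S2}. Moreover, by Lemma \ref{l:Kn}, the values of $\den$ and of the canonical extension at any point then have the same positive multiples, and so are equal.

The inclusion from left to right holds because $(\den x)\,x$ is integer-valued for every state $x$. Conversely, let $s$ be a state such that $\phi\df ns$ is integer-valued. The set
\[
J\df\{a-b\mid a,b\geq0,\ \phi(a)=\phi(b)=0\}
\]
is a directed convex subgroup of $G$, so $Q\df G/J$ has interpolation. The homomorphism $Q\to\Z$ induced by $\phi$ is at least $1$ on nonzero positive elements. Hence every positive element of $Q$ is a finite sum of atoms, i.e., of minimal nonzero positive elements. By Riesz decomposition, an atom that lies below a sum of atoms is one of the summands. It follows that decompositions into atoms are unique. It also follows that there are only finitely many atoms, since each lies below a multiple of the unit. Therefore $Q\cong\Z^r$ with the coordinatewise order.

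Let $\pi_1,\dots,\pi_r\colon G\to\Z$ be the resulting coordinates. Put $d_i\df\pi_i(1)\geq1$ and $x_i\df\pi_i/d_i$. Then $x_i$ is a state of denominator $d_i$. It is extreme: a state dominated by a multiple of $x_i$ vanishes on $J$ and on the atoms other than the $i$-th, so it factors through $\pi_i$ and equals $x_i$. Finally, $ns=\sum m_i\pi_i=\sum m_id_ix_i$ for some positive integers $m_i$, and evaluation at $1$ gives $n=\sum m_id_i$. Thus $s\in K_n$.
\end{proof}

\section{Rounding affine functions}\label{s:rounding}

Throughout this section $(K,\zeta)$ is an arithmetic simplex. We shall construct elements of $\Aa(K)$ by correcting an affine function on $E_1,E_2,\dots$ in turn. The set $E_n$ need not be closed, and the correction must tend to zero as one approaches the points of $K_n$ that split. We keep track of this through the sets
\[
D_n\df K_n\setminus E_n\quad\text{and}\quad
L_n\df\left\{\sum_{i=1}^r\lambda_ix_i\;\middle|\;
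\begin{array}{l}\lambda_i\geq0,\ \sum\lambda_i=1,\ x_i\in\partial K,\\ 0<\zeta(x_i)<n,\ \sum\zeta(x_i)\leq n\end{array}\right\}.
\]

\begin{lemma}\label{l:Ln}
The set $L_n$ is compact, is a union of faces of $K$, and contains $E_m$ for $1\leq m<n$. Moreover $L_n\cap K_n=D_n$. In particular, $D_n$ is closed.
\end{lemma}

\begin{proof}
The second assertion follows from \ref{F:face}, and the third is clear. For compactness, consider integers $n_1,\dots,n_r$ with $0<n_j<n$ and $\sum n_j\leq n$. The set of convex combinations $\sum\lambda_js_j$ with $s_j\in\overline{E_{n_j}}$ is compact. It is contained in $L_n$ because, by \ref{S1}, each $s_j$ is a convex combination of extreme points whose denominators are positive and add up to $n_j$. These finitely many compact sets cover $L_n$.

A point of $D_n$ has an expression as in the definition of $K_n$ with $r\geq2$, so it lies in $L_n$. An extreme point in $L_n$ has denominator less than $n$, so $L_n\cap E_n=\emptyset$.
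\end{proof}

\begin{definition}
For $n\geq0$, a function $h\in\A(K)$ is \emph{$n$-integral} if $h[E_m]\seq R_m$ whenever $1\leq m\leq n$. A pair $(p,q)$ of functions as in \ref{F:Edwards} is \emph{admissible} if $p\leq q$ and
\[
p(x),q(x)\in R_{\zeta(x)}\cup\{-\infty,+\infty\}\qquad\text{for all }x\in\partial K.
\]
\end{definition}

Every $h\in\A(K)$ is $0$-integral. By Remark \ref{r:boundary}, $h\in\Aa(K)$ if and only if $h$ is $n$-integral for all $n$. From the description of the points of $D_n$ in the last proof we obtain:
\begin{equation}\label{eq:Dn}
\text{if $h$ is $(n-1)$-integral, then }h[D_n]\seq R_n.
\end{equation}

In the next lemma the distance is measured from a fixed function $g$. This allows repeated application without any accumulation of errors. The hypothesis on $K_n$ will be removed immediately afterwards.

\begin{lemma}\label{l:step}
Let $n\geq1$, and suppose that $K_n$ is totally disconnected. Let $(p,q)$ be admissible, let $g\in\A(K)$, and let $\delta>\frac1{2n}$. If there is an $(n-1)$-integral $h$ with
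\[
p\leq h\leq q\qquad\text{and}\qquad\norm{h-g}<\delta,
\]
then there is an $n$-integral function with the same two properties.
\end{lemma}

\begin{proof}
We first round $h$ on $K_n$. For $c\in R_n$, let $U_c$ be the set of $s\in K_n$ such that
\[
\abs{c-g(s)}<\delta,\qquad p(s)<c+\tfrac1n,\qquad q(s)>c-\tfrac1n,\qquad\text{and}\qquad(s\notin D_n\text{ or }h(s)=c).
\]
The first three conditions are open. So is the fourth, because $D_n$ is closed and $h$ is locally constant on it by \eqref{eq:Dn}.

We claim that the sets $U_c$ cover $K_n$. If $s\in D_n$, then $s\in U_{h(s)}$. If $s\in E_n$, let $c_-\leq h(s)\leq c_+$ be the elements of $R_n$ nearest to $h(s)$ from below and from above. Both lie in $[p(s),q(s)]$ by admissibility. The open interval $(g(s)-\delta,g(s)+\delta)$ contains $h(s)$ and has length greater than $\frac1n\geq c_+-c_-$. Hence it contains $c_-$ or $c_+$, and the claim follows.

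Since $K_n$ is compact, Hausdorff, and totally disconnected, the cover is refined by a finite partition into clopen sets. So there is a locally constant $\psi\colon K_n\to R_n$ with $s\in U_{\psi(s)}$ for all $s$. Then $\psi=h$ on $D_n$, and $\abs{\psi-g}<\delta$ on $K_n$. For $x\in E_n$ we have $p(x)<\psi(x)+\frac1n$ and $p(x)\in R_n\cup\{-\infty\}$, whence $p(x)\leq\psi(x)$. Similarly $\psi(x)\leq q(x)$.

We now extend $\psi$ to $K$. By Lemma \ref{l:Ln}, the set $W\df L_n\cup K_n=L_n\cup E_n$ is compact, and $h|_{L_n}$ and $\psi$ glue to a continuous function $\varphi\colon W\to\R$. On $W$ we have $p\leq\varphi\leq q$ and $\abs{\varphi-g}<\delta$. Choose $\delta'<\delta$ such that $\abs{\varphi-g}\leq\delta'$ on $W$ and $\norm{h-g}\leq\delta'$.

Let $\varphi_-$ and $\varphi_+$ be the extensions of $\varphi$ to $K$ by $-\infty$ and by $+\infty$, respectively. Since $W$ is closed, $\varphi_-$ is upper semicontinuous and $\varphi_+$ is lower semicontinuous. Suppose $s=\lambda t+(1-\lambda)t'\in W$, with $t,t'\in K$ and $0<\lambda<1$. If $s\in E_n$, then $t=t'=s$. If $s\in L_n$, then $t,t'\in L_n$, where $\varphi=h$. In both cases $t,t'\in W$ and $\varphi(s)=\lambda\varphi(t)+(1-\lambda)\varphi(t')$. Therefore $\varphi_-$ is convex and $\varphi_+$ is concave. Put
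\[
p'\df\max\{p,\ g-\delta',\ \varphi_-\},\qquad q'\df\min\{q,\ g+\delta',\ \varphi_+\}.
\]
We have $p'\leq\varphi\leq q'$ on $W$, and $p'\leq h\leq q'$ outside $W$. By \ref{F:Edwards} there is $h'\in\A(K)$ with $p'\leq h'\leq q'$. Then $p\leq h'\leq q$ and $\norm{h'-g}\leq\delta'<\delta$. Finally, $h'$ agrees with $h$ on $E_1\cup\dots\cup E_{n-1}$ and with $\psi$ on $E_n$, so it is $n$-integral.
\end{proof}

\begin{lemma}\label{l:Stone}
Every $K_n$ is totally disconnected.
\end{lemma}

\begin{proof}
Assume this for $K_1,\dots,K_{n-1}$. Let $s\neq t\in D_n$, and choose $g\in\A(K)$ with $\abs{g(s)-g(t)}>2$. Starting from $h=g$, apply Lemma \ref{l:step} for the indices $1,\dots,n-1$ in turn, with $p=-\infty$, $q=+\infty$, and $\delta=1$. We obtain an $(n-1)$-integral $h$ with $\norm{h-g}<1$. Then $h(s)\neq h(t)$, and $h$ is locally constant on $D_n$ by \eqref{eq:Dn}. Hence $D_n$ is totally disconnected.

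The set $E_n$ is open in the compact Hausdorff space $K_n$, so it is locally compact. By \ref{S2} it therefore has a basis of compact open sets, and these are clopen in $K_n$. Thus a connected subset of $K_n$ that meets $E_n$ is a singleton. Any other connected subset lies in $D_n$.
\end{proof}

\section{The arithmetic Edwards Theorem, and the duals of dimension groups}\label{s:Edwards}

Rounding on $E_n$ costs about $\frac1n$, and these costs are not summable. We therefore treat the denominators in dyadic blocks.

\begin{theorem}[Edwards' Theorem for arithmetic simplices]\label{t:Edwards}
Let $(K,\zeta)$ be an arithmetic simplex and let $(p,q)$ be admissible. Then there is $f\in\Aa(K)$ with $p\leq f\leq q$. Given any $h\in\A(K)$ with $p\leq h\leq q$, one can choose $f$ so that $\norm{f-h}<2$.
\end{theorem}

\begin{proof}
Some such $h$ exists by \ref{F:Edwards}. Put $h_0\df h$. Suppose $h_k$ is $(2^k-1)$-integral and $p\leq h_k\leq q$. By Lemma \ref{l:Stone} we may apply Lemma \ref{l:step} for $n=2^k,\dots,2^{k+1}-1$ in turn, starting from $h_k$ and keeping $g\df h_k$ and $\delta\df2^{-k}>\frac1{2n}$ throughout. The result is a $(2^{k+1}-1)$-integral function $h_{k+1}$ with
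\[
p\leq h_{k+1}\leq q\qquad\text{and}\qquad\norm{h_{k+1}-h_k}<2^{-k}.
\]
The sequence $(h_k)$ converges uniformly to some $f\in\A(K)$ with $p\leq f\leq q$ and $\norm{f-h}<2$. Since every $R_m$ is closed, $f$ is $n$-integral for all $n$.
\end{proof}

\begin{theorem}\label{t:sufficient}
If $(K,\zeta)$ is an arithmetic simplex, then $\Aa(K)$ is a metrically complete dimension group, and $\eta_K$ is an isomorphism of a-convex sets.
\end{theorem}

\begin{proof}
Let $f_1,f_2\leq g_1,g_2$ in $\Aa(K)$. The pair $(\max\{f_1,f_2\},\min\{g_1,g_2\})$ is admissible, so Theorem \ref{t:Edwards} provides an interpolant. As $\Aa(K)$ is metrically complete and plainly unperforated, the first assertion is proved.

Given $s\neq t\in K$, choose $h\in\A(K)$ with $\abs{h(s)-h(t)}>4$. Theorem \ref{t:Edwards}, with $p=-\infty$ and $q=+\infty$, yields $f\in\Aa(K)$ with $f(s)\neq f(t)$. By Lemma \ref{l:states}, $\eta_K$ is an affine homeomorphism.

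Let $x\in\partial K$ and $c\in R_{\zeta(x)}$. Put $p(x)=q(x)=c$, and $p=-\infty$, $q=+\infty$ elsewhere. Since $x$ is extreme, this pair is admissible, so some $f\in\Aa(K)$ has $f(x)=c$. Hence $\den\eta_K(x)=\zeta(x)$. By Theorem \ref{t:necessary} applied to $\Aa(K)$, the function $\den\circ\,\eta_K$ is the canonical extension of its restriction to $\partial K$. So it equals $\zeta$ on the whole of $K$.
\end{proof}

Theorems \ref{t:necessary} and \ref{t:sufficient} together answer the question raised after Theorem \ref{t:GH}.

\begin{corollary}\label{c:range}
Let $K$ be a compact convex set and let $\zeta\colon\partial K\to\N$. The following are equivalent.
\begin{enumerate}
\item $(K,\zeta)$ is an arithmetic simplex.
\item $K$ is the state space of a unital group $G$ with interpolation such that $\overline{x[G]}=R_{\zeta(x)}$ for all $x\in\partial K$.
\item The same holds with $G$ a metrically complete dimension group.
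\end{enumerate}
\end{corollary}

\section{The dimension groups fixed by the adjunction}\label{s:groups}

On the algebraic side we need a theorem of Stone-Weierstrass type. It is a form of the approximation theorem of Goodearl and Handelman \cite{GH}, \cite[Theorem 13.5]{Goodbook}. We include a short proof from \ref{F:EHS}.

\begin{theorem}\label{t:SW}
Let $G$ be a unital dimension group, let $K\df\St(G)$, and let $h\in\A(K)$. Then
\[
\inf_{g\in G}\norm{h-\hat g}=\sup_{x\in\partial K}\dist(h(x),R_{\den x}).
\]
In particular, the image of $\eps_G$ is dense in $\Aa(K)$.
\end{theorem}

\begin{proof}
Let $\rho$ be the right-hand side. The left-hand side is clearly at least $\rho$. By \eqref{eq:discrete}, a state $s$ with values in $R_n$, $n\geq1$, is a convex combination $\sum\frac{\den x_i}{n}x_i$ of extreme states of positive denominator. Choosing $c_i\in R_{\den x_i}$ within $\rho$ of $h(x_i)$, and noting that $\sum\frac{\den x_i}{n}c_i\in R_n$, we find that
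\begin{equation}\label{eq:rho}
\dist(h(s),R_n)\leq\rho.
\end{equation}

Fix $\eps>0$. By Lemma \ref{l:states} there are $g\in G$ and $m\geq1$ with $\norm{h-\hat g/m}<\eps$. Write $G$ as a directed colimit of groups $G_j$ as in \ref{F:EHS}. After passing to a cofinal subsystem, we may represent $g$ by compatible elements $g_j\in G_j$. For $n\geq1$, let $B_{j,n}$ be the set of states $t$ of $G_j$ with values in $R_n$ such that
\[
\dist(t(g_j)/m,R_n)\geq\rho+\eps.
\]
For fixed $n$ these sets are finite and form an inverse system. A point of its limit would be a state of $G$ that violates \eqref{eq:rho}. Hence $B_{j,n}$ is empty for all sufficiently large $j$.

Choose $N\geq1/\eps$, and then $j$ such that $B_{j,n}=\emptyset$ for $1\leq n\leq N$. Say $G_j=\Z^r$ with unit $(d_1,\dots,d_r)$. Its extreme states are the normalised coordinates $t_1,\dots,t_r$, and $t_k$ has values in $R_{d_k}$. Let $a\in\Z^r$ be obtained by rounding each coordinate of $g_j/m$ to a nearest integer. Then
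\[
\abs{t_k(a)-t_k(g_j)/m}=\dist(t_k(g_j)/m,R_{d_k}).
\]
This is less than $\rho+\eps$ if $d_k\leq N$, and at most $\frac1{2N}<\eps$ otherwise. Every state of $G$ induces on $G_j$ a convex combination of the $t_k$. So the image $b\in G$ of $a$ satisfies $\norm{\hat b-\hat g/m}\leq\rho+\eps$, and $\norm{h-\hat b}\leq\rho+2\eps$.
\end{proof}

Let $\cD$ be the full subcategory of $\PO$ on the metrically complete dimension groups.

\begin{theorem}\label{t:MAIN}
The functors $\St$ and $\Aa$ restrict to a dual equivalence between the category $\cD$ of metrically complete dimension groups and the category $\CS$ of arithmetic simplices.
\end{theorem}

\begin{proof}
By Theorem \ref{t:necessary}, $\St$ maps $\cD$ into $\CS$. By Theorem \ref{t:sufficient}, $\Aa$ maps $\CS$ into $\cD$, and $\eta$ is an isomorphism on $\CS$. For $G$ in $\cD$, the map $\eps_G$ is an isometric order-embedding by \ref{F:arch}. Its image is closed by completeness, and dense by Theorem \ref{t:SW}. Hence $\eps_G$ is an isomorphism.
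\end{proof}

Taking $\zeta=0$ gives Kadison duality for simplices. We now recover the duality of \cite{AMS}. For a compact Hausdorff space $X$, let $\Prob(X)$ be the simplex of Radon probability measures on $X$. These are exactly the Bauer simplices, and $\partial\Prob(X)=X$ and $\A(\Prob(X))=\Cc(X)$ \cite[\S II.4]{Alfsen}. In the terminology of \cite{AMS}, a function $\zeta\colon X\to\N$ makes $X$ an \emph{a-space} if $\{x\mid\zeta(x)\text{ divides }n\}$ is closed for all $n\geq1$. The a-space is \emph{normal} if any two distinct points have disjoint open neighbourhoods $U$ and $V$ such that $\zeta=0$ outside $U\cup V$. An \emph{a-map} is a continuous map that decreases denominators.

\begin{corollary}\label{c:AMS}
For a compact Hausdorff space $X$ and a function $\zeta\colon X\to\N$, the following are equivalent.
\begin{enumerate}
\item $(X,\zeta)$ is a normal a-space.
\item $(X,\zeta)$ is an a-space, and $\zeta^{-1}(n)$ is totally disconnected for each $n\geq1$.
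\item $(\Prob(X),\zeta)$ is an arithmetic simplex.
\end{enumerate}
The duality of Theorem \ref{t:MAIN} restricts to one between metrically complete unital $\ell$-groups, with unital $\ell$-homomorphisms, and normal a-spaces, with a-maps.
\end{corollary}

\begin{proof}
In $K=\Prob(X)$ we have $\overline{E_n}\seq X$ and $K_n\cap X=\{x\mid\zeta(x)\text{ divides }n\}$. By Lemma \ref{l:Kn}, \ref{S1} therefore says that $(X,\zeta)$ is an a-space. So 2 and 3 are equivalent. If 1 holds, two distinct points of $E_n$ are separated by the relatively clopen set $U\cap E_n$, which gives 2. If 3 holds and $x\neq y\in X$, Theorem \ref{t:sufficient} gives $f\in\Aa(K)$ with, say, $f(x)<f(y)$. For an irrational $c$ between these values, the subsets $\{f<c\}$ and $\{f>c\}$ of $X$ witness 1.

If $K$ is a Bauer simplex, $\Aa(K)$ is a sublattice of $\Cc(\partial K)$ by Remark \ref{r:boundary}. Conversely, the extreme states of a unital $\ell$-group are the states that preserve the lattice operations \cite[Theorem 12.18]{Goodbook}, and these form a closed set. The same description shows that a morphism between Archimedean unital $\ell$-groups preserves the lattice operations if and only if its dual preserves extreme points. Finally, continuous affine maps between Bauer simplices that preserve extreme points correspond to continuous maps between the boundaries. By Remark \ref{r:boundary}, this correspondence respects the condition on denominators.
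\end{proof}

Every nonempty metrisable Choquet simplex is the simplex $\mathrm T(\mathfrak A)$ of tracial states of a separable unital AF algebra $\mathfrak A$ \cite{Good77,Blackadar}. We can also prescribe the types of the extreme traces. For $\tau\in\partial\mathrm T(\mathfrak A)$, with GNS representation $\pi_\tau$, put $\zeta_{\mathfrak A}(\tau)\df n$ if $\pi_\tau[\mathfrak A]\cong M_n(\mathbb C)$, and $\zeta_{\mathfrak A}(\tau)\df0$ if $\pi_\tau[\mathfrak A]$ is infinite-dimensional. Related realisation problems for just-infinite algebras, involving a sequence of finite-dimensional traces whose dimensions tend to infinity, are studied in \cite{Rordam,Matrix}.

\begin{corollary}\label{c:AF}
The pairs $(\mathrm T(\mathfrak A),\zeta_{\mathfrak A})$, for $\mathfrak A$ a nonzero separable unital AF algebra, are up to isomorphism exactly the nonempty metrisable arithmetic simplices.
\end{corollary}

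\begin{proof}
We use three standard facts \cite{Elliott,EHS,Effros}. The groups $\mathrm K_0(\mathfrak A)$, with unit $[1]$, are exactly the nonzero countable unital dimension groups. The simplex $\mathrm T(\mathfrak A)$ is $\St(\mathrm K_0(\mathfrak A))$. Projections lift from quotients of AF algebras.

We check that $\zeta_{\mathfrak A}=\den$ on extreme traces. If $\pi_\tau[\mathfrak A]\cong M_n(\mathbb C)$, the range of $\tau$ on $\mathrm K_0(\mathfrak A)$ is $R_n$. Otherwise, $\pi_\tau[\mathfrak A]$ is an infinite-dimensional AF algebra on which $\tau$ is faithful. It has arbitrarily large finite families of nonzero orthogonal projections, so the range is dense in $\R$. One inclusion now follows from Theorem \ref{t:necessary}.

Conversely, let $(K,\zeta)$ be a nonempty metrisable arithmetic simplex. Then $\Aa(K)$ is separable. Close a countable dense subset containing $1$ under the group operations and under a choice of interpolants. The result is a countable dimension group $H$, dense in $\Aa(K)$. By density, Theorem \ref{t:sufficient}, and Lemma \ref{l:states}, $(\St(H),\den)\cong(K,\zeta)$. Take $\mathfrak A$ with $\mathrm K_0(\mathfrak A)\cong H$.
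\end{proof}

\section{Groups without interpolation}\label{s:beyond}

Let $\cP$ be the full subcategory of $\PO$ on all metrically complete unital groups. Not every object of $\cP$ is fixed.

\begin{example}\label{e:plane}
Let $G\df\{(a,b)\in\R^2\mid a-b\in\Z\}$, with the coordinatewise order and unit $(1,1)$. By Lemma \ref{l:states} its state space is a segment. All denominators are $0$, because $G$ contains the real multiples of the unit. So $\eps_G$ is the proper inclusion $G\seq\R^2$.
\end{example}

The dual $(\St(G),\den)$ records the morphisms from $G$ to the groups $R_n$. In Example \ref{e:plane}, one further test object, namely $G$ itself, distinguishes $G$ from $\R^2$. In general no set of test objects is enough.

\begin{theorem}\label{t:nogo}
For every cardinal $\kappa$ there are a compact Hausdorff space $X$ and a proper closed subgroup $G$ of $\Cc(X)$, containing the constants and with state space $\Prob(X)$, that has the following property. Every morphism from $G$ to a metrically complete unital group $H$ of cardinality at most $\kappa$ extends uniquely to a morphism $\Cc(X)\to H$.
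\end{theorem}

Proper closed subgroups of Banach spaces that are weakly dense, and hence invisible to finite-dimensional tests, are well known; see Banaszczyk \cite{Banaszczyk}. To defeat tests of arbitrary size we use the shift graphs of Erd\H{o}s and Hajnal \cite{EH}, which have large chromatic number and no short odd cycles. We need an oriented form of the latter property.

For an edge $e$ of a directed graph, write $e^-$ for its source and $e^+$ for its target. For a finitely supported integer-valued function $\nu$ on the edges, put
\[
\partial\nu(v)\df\sum_{e^+=v}\nu(e)-\sum_{e^-=v}\nu(e).
\]

\begin{lemma}\label{l:graph}
For every infinite cardinal $\lambda$ and every $k\geq1$ there is a directed graph $(\cV_k,\cE_k)$ with the following properties.
\begin{enumerate}
\item Every colouring of $\cV_k$ with at most $\lambda$ colours gives the same colour to both ends of some edge.
\item If $\nu\colon\cE_k\to\Z$ is finitely supported, $\partial\nu=0$, and $\sum_e\nu(e)\neq0$, then $\nu$ is nonzero on at least $k$ edges.
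\end{enumerate}
\end{lemma}

\begin{proof}
By the Erd\H{o}s-Rado Theorem \cite{ER} there is a cardinal $\theta$ such that every colouring of the $k$-element subsets of $\theta$ with $\lambda$ colours is constant on the $k$-element subsets of some $(k+1)$-element set. Let $\cV_k$ be the set of strictly increasing $k$-tuples from $\theta$. For each $\alpha_0<\dots<\alpha_k$ in $\theta$, draw an edge from $(\alpha_0,\dots,\alpha_{k-1})$ to $(\alpha_1,\dots,\alpha_k)$. Then 1 holds.

A function $\nu$ as in 2 is an integer combination of cycles of the underlying undirected graph that lie in its support. Here an edge of a cycle has sign $+1$ or $-1$ according as it is traversed forwards or backwards. For one of these cycles the sum of the signs is nonzero. Suppose its length $l$ is less than $k$, and let $0=\sigma_0,\sigma_1,\dots,\sigma_l\neq0$ be the partial sums of the signs along it. Put $j\df\max_i\sigma_i$, so that $0\leq j-\sigma_i\leq l\leq k-1$ for all $i$.

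Number the positions in a tuple from $0$ to $k-1$. A forward step shifts the entries one place to the left, and a backward step shifts them one place to the right. So the entry in position $j$ of the initial vertex is never lost, and after $i$ steps it is in position $j-\sigma_i$. After $l$ steps we are back at the initial vertex, whose entries are distinct. Hence $\sigma_l=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nogo}]
We may assume that $\kappa$ is infinite. Put $\lambda\df\kappa^{\aleph_0}$, and let $(\cV,\cE)$ be the disjoint union, over $k\geq1$, of the graphs of Lemma \ref{l:graph}. For $e\in\cE_k$ put $w(e)\df k^{-1/2}$. Part 2 of the lemma gives, for finitely supported $\nu\colon\cE\to\Z$,
\begin{equation}\label{eq:weight}
\partial\nu=0\ \text{ and }\ \sum_e\nu(e)\neq0\qquad\text{imply}\qquad\sum_ew(e)^2\nu(e)^2\geq1.
\end{equation}

Put $I_0\df\{*\}$ and $I_{j+1}\df I_j\times\R\times(\cV\sqcup\cE)$. Let $I$ be the disjoint union of the $I_j$, and let $X\df\{-1,1\}^I$, with coordinate functions $r_i$. The products $r_F\df\prod_{i\in F}r_i$, for finite $F\seq I$, are orthonormal for the Haar probability measure on $X$, and their linear span is dense in $\Cc(X)$. For $i\in I$, $c\in\R$, and $e\in\cE$, define
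\[
d_{i,c,e}\df c\,r_i+r_{(i,c,e^+)}-r_{(i,c,e^-)}+w(e)\,r_{(i,c,e)}.
\]
Let $G_0$ be the group generated by all the $d_{i,c,e}$ and by all real multiples of the $r_F$ with $\abs F\neq1$. Let $G$ be the closure of $G_0$ in $\Cc(X)$. It contains the constants, since $r_\emptyset=1$.

\smallskip
\emph{Step 1: $r_*\notin G$.} Suppose that $g\in G_0$ and $\norm{r_*-g}<1$. Write
\[
g=\sum_{i,c,e}\nu_{i,c}(e)\,d_{i,c,e}+g',
\]
where the sum is finite, the coefficients are integers, and $g'$ is orthogonal to every $r_i$. Put $g_i\df\langle g,r_i\rangle$ and $\sigma_{i,c}\df\sum_e\nu_{i,c}(e)$. By Bessel's inequality,
\begin{equation}\label{eq:Bessel}
(1-g_*)^2+\sum_{i\neq*}g_i^2<1.
\end{equation}
In particular $g_*=\sum_cc\,\sigma_{*,c}$ is nonzero. So we can choose $(i,c)$ with $\sigma_{i,c}\neq0$ and $i\in I_j$, with $j$ as large as possible. For $i'\in I_{j+1}$, the terms $d_{i',c',e}$ contribute $\sum_{c'}c'\sigma_{i',c'}=0$ to $g_{i'}$. Therefore
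\[
g_{(i,c,v)}=\partial\nu_{i,c}(v)\quad(v\in\cV),\qquad g_{(i,c,e)}=w(e)\,\nu_{i,c}(e)\quad(e\in\cE).
\]
The numbers $\partial\nu_{i,c}(v)$ are integers, so they vanish by \eqref{eq:Bessel}. Now \eqref{eq:weight} contradicts \eqref{eq:Bessel}.

\smallskip
\emph{Step 2: if $T$ is a bounded linear map from $\Cc(X)$ to a Banach space of cardinality at most $\lambda$, then $T[\Cc(X)]\seq\overline{T[G]}$.} Fix $i\in I$, $c\in\R$, and $k\geq1$. Colour each $v\in\cV_k$ by $Tr_{(i,c,v)}$. The two ends of some $e\in\cE_k$ get the same colour, so
\[
\norm{Td_{i,c,e}-T(c\,r_i)}\leq k^{-1/2}\norm T.
\]
As $k$ is arbitrary, $T(c\,r_i)\in\overline{T[G]}$. The closed subgroup $\overline{T[G]}$ thus contains $T(c\,r_F)$ for all $c$ and all $F$, and hence contains $T[\Cc(X)]$.

\smallskip
\emph{Step 3: conclusion.} By Step 2 with codomain $\R$, no nonzero continuous linear functional on $\Cc(X)$ vanishes on $G$. By Lemma \ref{l:states}, $\St(G)=\Prob(X)$ and $\Q G$ is dense in $\Cc(X)$.

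Let $\phi\colon G\to H$ be a morphism as in the statement. By \ref{F:arch}, we may regard $H$ as a closed subgroup of $\A(\St(H))$ with the induced order. Since $\Q H$ is dense in this Banach space, the latter has cardinality at most $\lambda$. Composition with $\St(\phi)\colon\St(H)\to\Prob(X)$ is a positive unital linear map $T\colon\Cc(X)\to\A(\St(H))$ that extends $\phi$. By Step 2, $T[\Cc(X)]\seq\overline{\phi[G]}\seq H$. So $T$ is the required extension. It is unique because $H$ is torsion-free, morphisms are contractions, and $\Q G$ is dense.
\end{proof}

Let us say that a set $\mathcal H$ of objects of a category \emph{detects isomorphisms} if a morphism is invertible whenever it induces a bijection on $\hom(-,H)$ for each $H\in\mathcal H$.

\begin{corollary}\label{c:nogo}
The set $\{R_n\mid n\in\N\}$ detects isomorphisms in $\cD$. No set of objects detects isomorphisms in $\cP$.
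\end{corollary}

\begin{proof}
We have $\hom(G,R_n)=\{s\in\St(G)\mid\den s\text{ divides }n\}$. So if a morphism of $\cD$ induces bijections on all these sets, its dual is a continuous affine bijection that preserves denominators, i.e., an isomorphism. The first assertion follows from Theorem \ref{t:MAIN}. For the second, apply Theorem \ref{t:nogo} with $\kappa$ an upper bound for the cardinalities of the given objects, and consider the inclusion $G\seq\Cc(X)$.
\end{proof}

\begin{remark}
The bijections $\hom(\Cc(X),H)\to\hom(G,H)$ of Theorem \ref{t:nogo} are natural in $H$. They are also homeomorphisms for the topology of pointwise convergence, because morphisms are contractions and $\Q G$ is dense. So it does not help to equip the hom-sets with these topologies, or with the maps induced by morphisms between the test objects.

We do not claim that $\cD$ is the largest class on which the adjunction is a duality. For instance, $\{(a,b)\in\Z^2\mid a\equiv b \bmod 2\}$, with the coordinatewise order and unit $(1,1)$, is fixed but lacks interpolation. The largest such class consists of the groups isomorphic to $\Aa(K)$ with $K$ as in Theorem \ref{t:fixed-general}. We have no purely order-theoretic description of it.
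\end{remark}

\appendix
\section{Proof of Proposition \ref{p:adj}}\label{s:appendix}

Let $G$ be a unital group. For $g\in G$ choose $n_g$ with $-n_g\leq g\leq n_g$. Then $\St(G)$ is a closed convex subset of $\prod_{g\in G}[-n_g,n_g]$, so it is compact. For $n\geq1$, the states whose denominator divides $n$ form the closed set $\St(G)\cap R_n^G$. Thus $(\St(G),\den)$ is an a-convex set. For a morphism $\phi\colon G\to H$ and a state $s$ of $H$, the range of $s\circ\phi$ is contained in that of $s$, so $\St(\phi)$ decreases denominators. Dually, composition with a morphism $K\to K'$ of $\Conv$ carries $\Aa(K')$ into $\Aa(K)$.

Now let $(K,\zeta)$ be an a-convex set. Consider the functions $b\colon G\times K\to\R$ such that
\begin{enumerate}
\item $b(g,-)$ is continuous and affine for each $g\in G$, and
\item $b(-,s)$ is a state with values in $R_{\zeta(s)}$ for each $s\in K$.
\end{enumerate}
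The assignment $g\mapsto b(g,-)$ identifies these functions with the morphisms $G\to\Aa(K)$ in $\PO$. The assignment $s\mapsto b(-,s)$ identifies them with the morphisms $K\to\St(G)$ in $\Conv$. The resulting bijection is natural in $G$ and in $K$, and it carries the identity morphisms to the evaluation maps.\qed

\end{document}
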